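# The moduli space of unfoldings of planar saddle-nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rousseau and Teyssier attached a complete analytic invariant to every generic unfolding of a planar saddle-node of codimension $k$, and asked which invariants occur. They later answered the question for unfoldings with an analytic center manifold. We answer it for all generic unfoldings and all $k$, under both conjugacy and orbital equivalence. We also give explicit, essentially unique analytic normal forms, and show that it suffices to know the invariant on a Zariski dense set of parameters.

## 1. Introduction

### Known results

A saddle-node of codimension $k\ge1$ is a germ of holomorphic vector field at $0\in\mathbb C^2$ with a singular point of multiplicity $k+1$ and exactly one nonzero eigenvalue. Martinet and Ramis [MR] classified saddle-nodes under orbital equivalence.

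Rousseau and Teyssier [RT08] classified generic $k$-parameter unfoldings. They cover the complement of the discriminant by finitely many sets $W_i$ and attach a holomorphic family of transition maps to each $W_i$. Their main theorem says that the whole collection, the *modulus*, is a complete invariant. They name the identification of the moduli space as the most important question left open.

To my knowledge, the best results on this question are the following.

- In [RT21] the same authors give normal forms and characterize the realizable moduli **when the unfolding has an analytic center manifold**. This nongeneric condition means that $k$ of the $2k$ transition maps are trivial. They state that the general case remains open.
- Christopher and Rousseau [CR] solve the analogous problem for parabolic diffeomorphisms with $k=1$, and apply it to Riccati saddle-nodes.
- For a single saddle-node, the explicit unique normal forms of Écalle, Loray [L] and Schäfke–Teyssier [ST] also require an analytic center manifold. Écalle's spherical synthesis [E] gives preferred representatives in general, but not an explicit family; see the survey in [T].

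We remove the hypothesis on the center manifold.

### New results

Let
$$P=x^{k+1}+\varepsilon_{k-1}x^{k-1}+\dots+\varepsilon_0,\qquad q=1+a(\varepsilon)x^k,$$
with $a\in\mathbb C\{\varepsilon\}$. Let $Q\in\mathbb C\{\varepsilon\}[x]$ have degree at most $k$ and be nonzero at the origin. For $f=(f^1,f^2)\in\mathbb C\{\varepsilon,x,y\}^2$ put
$$X_f=P\,\partial_x+(qy+P^2f^1)\,\partial_y,\qquad Z_f=\frac{X_f}{Q+P^2f^2}.$$
Every generic unfolding is conjugate to some $Z_f$ (Lemma 1). The choice $f=0$ is the *model*.

Let $r>0$ and $\lambda=r^{-k}$. An **$r$-normal form** is a family $Z_R$ with
$$R^1=\sum_{n\ge-1,\ n\neq0}\frac{p^1_n(x)\,y^{n+1}}{1+\lambda|n|+\lambda^2nx^k},\qquad R^2=\sum_{n\ge1}\frac{p^2_n(x)\,y^{n}}{1+\lambda n+\lambda^2nx^k}.\tag{1}$$
The $p_n^1,p_n^2$ are arbitrary polynomials of degree $<k$, holomorphic in $\varepsilon$ on a common neighborhood of $0$. The only constraint is $\sum_{n}\max_{|x|\le r}(|p^1_n|+|p^2_n|)\le1/r$.

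**Theorem A (normal forms).**

1. *Every generic unfolding is conjugate to an $r$-normal form, for every sufficiently small $r$.*
2. *Let $r\le r_0$, where $r_0$ depends only on $k$ and a bound for $|a(0)|$. Two $r$-normal forms $Z_R,Z_{R'}$ are conjugate if and only if one is carried to the other by a map*
$$(x,y)\mapsto(\omega x,c(\varepsilon)y),\qquad \omega^k=1,\quad c\in\mathbb C\{\varepsilon\}^\times,$$
*with the induced linear change of $\varepsilon$. They are orbitally equivalent if and only if such a map carries $X_R$ to $X_{R'}$.*

How small $r$ must be in part 1 depends on the unfolding. The next theorem has no size restriction.

Fix $a$, $Q$ and a good covering $(W_i)$, as defined in §4. A **datum** on $W_i$ is a family $\psi=(\psi_0,\dots,\psi_{2k-1})$ of maps
$$\psi_j(h,\tau)=\begin{cases}(h+s_j,\ \tau)& j\text{ even},\\ (h+h^2\varphi_j(h),\ \tau+h\zeta_j(h))& j\text{ odd},\end{cases}\tag{2}$$
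depending holomorphically on $\varepsilon\in W_i$ near $0$. We require, for some $M$, that $s_j,\varphi_j,\zeta_j$ be holomorphic and bounded by $M$ for $|h|<1/M$.

The modulus of $Z_f$ consists of one datum $\psi^i$ on each $W_i$. The first components form the orbital modulus, and [RT21] treats the case where all $s_j$ vanish. Write $\ell_c(h,\tau)=(ch,\tau)$ and $c\cdot\psi=\ell_c\circ\psi\circ\ell_c^{-1}$.

**Theorem B (realization).** *A collection of data $(\psi^i)$ is the modulus of some $Z_f$ if and only if it satisfies the compatibility equations (W) of §7. The same holds for orbital moduli, with the variable $\tau$ omitted.*

The equations (W) are explicit. They involve only limits of compositions of the $\psi_j^{\pm1}$ with linear maps given by the model.

**Theorem C (rigidity).** *Let $Z_f,Z_{f'}$ have the same $a,Q$. Let $S$ be a subset of one $W_i$ whose germ at $0$ lies in no analytic hypersurface. Suppose the moduli satisfy $\psi'^{\,i}=c(\varepsilon)\cdot\psi^i$ for $\varepsilon\in S$. Assume one of the following:*

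- *(a) $c\in\mathbb C\{\varepsilon\}^\times$;*
- *(b) $c$ is any function on $S$ with $c^{\pm1}$ bounded, and $Z_f$ is not conjugate to the model at $\varepsilon=0$.*

*Then the two families are conjugate.*

For $k=1$, any sequence in $W_i$ tending to $0$ is such a set $S$. The main theorem of [RT08] assumes agreement on all of every $W_i$.

**Credit for ideas.** The large parameter $\lambda$ plays the role of Écalle's twist [E], which Teyssier used for resonant saddles [T]. Gluing partial realizations by uniqueness of a normal form comes from [HR, RT21]. Compatibility conditions go back to [CR]. Theorem C is analogous to Ribón's isolated zeros theorem for diffeomorphisms [R]. The main new tool is Lemma 2, which solves the linearized problem uniformly in $\varepsilon$ with no loss of domain.

## 2. Preliminaries

### Gauge maps

We record time by an extra variable $\tau$, and put
$$\mathcal X_f=X_f+(Q+P^2f^2)\,\partial_\tau .$$
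A *gauge map* has the form $\Psi(x,y,\tau)=(x,\Psi^1(x,y),\tau+\Psi^2(x,y))$. We write $\Psi=\mathrm{id}+u$ when $\Psi^1=y+u^1$ and $\Psi^2=u^2$. A *germ* of gauge map is holomorphic in $(\varepsilon,x,y)$ near $0$, with $\Psi^1(0)=0$ and $\partial_y\Psi^1(0)\ne0$.

We use two results of [RT08].

**(F1)** (Proposition 3.1.) Every generic unfolding is conjugate to $X/G$, where $G$ is a unit and $X=P\partial_x+(qy+PR_0(x)+y^2R_2(x,y))\partial_y$.

**(F2)** (Lemma 8.1 and Corollaries 8.2, 9.8, 10.5.) Two such families $X/G$ and $X'/G'$ are conjugate if and only if, after a rotation $x\mapsto\omega x$ with $\omega^k=1$, a germ of gauge map sends $X+G\partial_\tau$ to $X'+G'\partial_\tau$. They are orbitally equivalent if and only if this holds with $G,G'$ replaced by $1$.

A germ of gauge map preserves $a$ and $Q$, which are determined by the eigenvalues at the singular points. By (F2), each orbital statement is the special case $Q=1$, $f^2=0$, $\zeta_j=0$. All our constructions preserve this case, so we discuss only conjugacy.

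Expand pairs as $u^1=\sum_{n\ge-1}u^1_n(x)y^{n+1}$ and $u^2=\sum_{n\ge0}u^2_n(x)y^n$. We call $u_n$ the coefficient of *weight* $n$. By the chain rule, $\mathrm{id}+u$ sends $\mathcal X_R$ to $\mathcal X_f$ if and only if
$$Lu=P^2\big[f(x,y+u^1)-R-R^1\partial_yu\big],\qquad (Lu)_n:=Pu_n'+nq\,u_n.\tag{3}$$

**Lemma 1.** *Every generic unfolding is conjugate to some $Z_f$.*

*Proof.* Start from (F1). Linearize $(qy+y^2R_2)\partial_y$ by Poincaré's theorem, with $(\varepsilon,x)$ as parameters. Write $G=\sum G_ny^n$ in the new coordinate, and replace $\tau$ by $\tau-\sum_{n\ge1}G_ny^n/(nq)$. Let $Q$ be the remainder of $G_0$ modulo $P$. The field is now $\mathcal X_0+Pg$ for some pair $g$.

The map $(y,\tau)\mapsto(y\exp(-\int_0^xg^1_0),\ \tau-\int_0^xg_0^2)$ removes the weight $0$ part of $g$. Now put $u_n=Pg_n/(P'+nq)$ for $n\neq0$, and $u_0=0$. The pullback by $\mathrm{id}+u$ is $\mathcal X_0+B$, where
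$$B+B^1\partial_yu=Pg(x,y+u^1)-Lu=O(P^2).$$
Hence $B=O(P^2)$. ∎

### Rescaling and conventions

Replace $x$ by $rx$, rescale $\varepsilon$ accordingly, and divide $\mathcal X_f$ by $r^k$. The form of $\mathcal X_f$ is preserved, with
$$q=\lambda+ax^k,\qquad f\ \text{ replaced by }\ r^{k+2}f(rx,y).$$
We work in these coordinates from now on. The form (1) becomes
$$R_0=0,\qquad R_n=e_np_n\ \ (n\ne0),\qquad e_n=\frac1{1+\lambda|n|+\lambda nx^k},\qquad\deg p_n<k.\tag{4}$$

Let
$$D=\{0\}\cup\{x:\ |\operatorname{Re}x^{-k}|+|\operatorname{Im}x^{-k}|>1\}.$$
This domain is star-shaped, contains the unit disc, and lies in $|x|^k\le\sqrt2$. Its boundary is piecewise smooth, without cusps. Let $\mathcal A$ be the algebra of functions continuous on $\overline D$ and holomorphic in $D$, with the sup norm.

A pair $f$ is *$\delta$-small* if it is continuous on $\overline D\times\{|y|<\rho\}$, holomorphic inside, and bounded by $\delta$. Compositions, inversions and Cauchy estimates require decreasing $\rho$. This happens a bounded number of times, by arbitrarily small amounts fixed in advance, and we do it without mention.

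Constants $C$ and $O(\cdot)$ may depend on $k$, a bound for $|a|$, the $y$-radii, the angles of §4, and $M$. They do not depend on $\lambda$, $\varepsilon$ or $n$. We always take $\delta$ small and $\lambda$ large, and then take $\varepsilon$ small.

### The flat coordinate

Let $dz=dx/P$. On $|x|\ge1/2$ we may take $z=-1/(kx^k)+o(1)$ as $\varepsilon\to0$. In this coordinate the complement of $D$, which we call the *hole*, is a $C^1$-small deformation of a $k$-fold cover of the square with vertices $\pm1/k,\pm i/k$.

The point $b_j=e^{i\pi j/k}$, $0\le j<2k$, is a left vertex for even $j$ and a right vertex for odd $j$. Let $A_j$ be the arc of $\partial D$ from $b_j$ to $b_{j+1}$. Put $d=1/(10k)$.

A curve in $|x|^k\le2$ is *admissible* if $|\operatorname{Im}dz|\le2\operatorname{Re}dz$ along it. Parametrize it by $s=\operatorname{Re}z$. For any branch $E$ of $\exp\int q\,dz$,
$$\Big|\frac{dz}{ds}\Big|\le3,\qquad\frac{d}{ds}\log|E|=\operatorname{Re}\Big(q\frac{dz}{ds}\Big)\ge\frac\lambda2.\tag{5}$$

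## 3. Existence of normal forms

We first check that $\|e_n\|\le3$. By symmetry let $n>0$, and put $\Lambda=\lambda n$. If $|x|\le1$, then $|1/e_n|\ge1$. At the other points of $\overline D$,
$$|1/e_n|=|x|^k(\Lambda+1)\Big|x^{-k}+\frac{\Lambda}{\Lambda+1}\Big|\ge\frac1{\sqrt2}.$$
Also $e_n=1$ at $k$ of the points $b_j$. Hence $\|e_np\|$ and $\|p\|$ are uniformly comparable when $\deg p<k$.

**Lemma 2.** *For $n\ne0$ and $g\in\mathcal A$ there is a unique pair $(u,p)$, with $u,u'\in\mathcal A$ and $p$ a polynomial of degree $<k$, such that*
$$Pu'+nqu=P^2(g-e_np).$$
*It satisfies $\lambda|n|\,\|u\|+\|p\|\le C\|g\|$. The solution operator is holomorphic in $\varepsilon$ on a full neighborhood of $0$ independent of $n$.*

*Proof.* Let $n>0$ and $\Lambda=\lambda n$. For $n<0$, exchange left and right. We first prove the estimate for any solution.

*Estimate of $u$.* Let $v$ be the right-hand side. The maximum of $|u|$ is attained at a point of $\partial D$. That point is the right endpoint of a short admissible curve in $\overline D$: use a horizontal segment at a left vertex, and a piece of $\partial D$ elsewhere. At that point, (5) gives
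$$0\le\tfrac12\tfrac{d}{ds}|u|^2=\operatorname{Re}\Big(\bar u\,(v-nqu)\frac{dz}{ds}\Big)\le3|u||v|-\tfrac\Lambda2|u|^2.$$
Therefore
$$\Lambda\|u\|\le6\|v\|\le C(\|g\|+\|p\|).\tag{6}$$

*Estimate of $p$.* Let $b$ be a right vertex, and normalize $z(b)=0$, $E(b)=1$. Consider the triangle
$$-d\le\operatorname{Re}z\le0,\qquad|\operatorname{Im}z|\le2|\operatorname{Re}z|.$$
By (5), $|E^n|\le e^{\Lambda\operatorname{Re}z/2}$ on it. The sides of the hole have slopes $\pm1+o(1)$, so the two slanted sides of the triangle form a path $V\subset\overline D$. Integrating $d(uE^n)=E^nP^2(g-e_np)\,dz$ along $V$ gives
$$\Big|\int_VE^nP\,e_np\,dx\Big|\le\frac{C\|g\|}\Lambda+2e^{-\Lambda d/2}\|u\|.$$

The triangle contains exactly one pole of $e_n$, namely $\xi=b(1+1/\Lambda)^{1/k}$. The residue of the integrand there is
$$\frac{E(\xi)^nP(\xi)\,p(\xi)}{\Lambda k\,\xi^{k-1}}.$$
Since $|\xi-b|\le1/\Lambda$, we have $|E(\xi)^n|\ge1/C$. The integral over the vertical side is $O(e^{-\Lambda d/2}\|p\|)$. By the residue theorem,
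$$|p(\xi)|\le C\|g\|+C\Lambda e^{-\Lambda d/2}(\|u\|+\|p\|).$$
As $b$ varies, $\xi$ runs over the $k$-th roots of $-(1+1/\Lambda)$. Interpolation gives $\|p\|\le C\max_\xi|p(\xi)|$. Together with (6), this proves the estimate for large $\lambda$.

*Existence.* Let $\mathcal A^1=\{u\in\mathcal A:u'\in\mathcal A\}$. Differentiation $\mathcal A^1\to\mathcal A$ has index $1$. Multiplication by $P$ on $\mathcal A$ has index $-(k+1)$. The inclusion $\mathcal A^1\to\mathcal A$ is compact. Hence
$$\mathcal A^1\times\mathbb C^k\to\mathcal A,\qquad(u,p)\mapsto Pu'+nqu+P^2e_np$$
is Fredholm of index $0$. It is injective by the estimate, hence bijective. It depends holomorphically on $\varepsilon$, and so does its inverse. ∎

**Lemma 3.** *Let $f$ be $\delta$-small. There are $O(\delta)$-small pairs $u,R$, with $R$ of the form (4) and $u_0(0)=0$, such that $\mathrm{id}+u$ sends $\mathcal X_R$ to $\mathcal X_f$. This solution is unique among those smaller than a fixed constant. It is holomorphic in $\varepsilon$ wherever $f$ is.*

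*Proof.* Fix $\rho'<\rho$ and use the Banach algebra norm $\|\sum g_my^m\|_*=\sum\|g_m\|\rho'^m$. We solve $Lu=P^2(g-R)$ weight by weight. For $n\neq0$ use Lemma 2, and for $n=0$ put $u_0=\int_0^xPg_0\,dx$. Because of the factor $|n|$ in Lemma 2, the resulting linear operator $K:g\mapsto(u,R)$ satisfies
$$\|u\|_*+\|\partial_yu\|_*+\|R\|_*\le C\|g\|_*.$$
Take the left side as the norm of $(u,R)$. Equation (3) becomes
$$(u,R)=K\big(f(x,y+u^1)-R^1\partial_yu\big).$$
On a ball of small radius $\eta$, the right side has norm at most $C(\delta+\eta^2)$ and Lipschitz constant at most $C(\delta+\eta)$. The contraction principle gives all the assertions. ∎

**Proof of Theorem A(1).** Apply Lemma 1, and scale $y$ so that $f$ is bounded for $|y|<2$. After rescaling $x$, the pair $f$ is $O(r^{k+2})$-small. Lemma 3 with $\rho'=1$ gives $\sum\|p_n\|=O(r^{k+2})$. In the original coordinates this sum is $O(1)$, hence at most $1/r$ for small $r$. By (3), $u_{-1}$ vanishes at the roots of $P$, so $\mathrm{id}+u$ is a germ of gauge map. ∎

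## 4. The modulus

We construct the modulus of [RT08] with the estimates and normalization that we need.

### Zones and sectors

Let $\Sigma$ be the set of $\varepsilon$ for which $P$ has simple roots $x_0,\dots,x_k$. We use the following theorem [DES, BD].

**(F3)** Let $\varepsilon\in\Sigma$, and suppose that $e^{i\theta}P\partial_x$ has no real trajectory from $\infty$ to $\infty$. Then its phase portrait is structurally stable, and its $2k$ separatrices at $\infty$ land at roots. They cut the plane into $k$ *zones*. The coordinate $z$ maps each zone biholomorphically onto a strip of direction $e^{i\theta}$, with one point $x=\infty$ on each boundary line. Each zone runs from a hyperbolic source to a hyperbolic sink. The graph with the roots as vertices and the zones as edges is a tree.

A *good covering* is a finite open covering $(W_i)$ of $\Sigma$ near $0$, with angles $|\theta_i|<\pi/4$, such that (F3) applies with $\theta=\theta_i$ on $W_i$, and the widths of the strips tend to $\infty$ as $\varepsilon\to0$ in $W_i$.

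Good coverings are constructed in [RT08, §4.3], for the following reason. A flat segment from $\infty$ to $\infty$ has displacement $2\pi i\sum_{l\in I}1/P'(x_l)$ for some set $I$. Its length tends to $\infty$ as $\varepsilon\to0$, because it separates the roots. Among $2^{k+1}+1$ fixed directions, one makes a definite angle with all the nonzero sums.

Fix $\varepsilon\in W_i$ and $\theta=\theta_i$. The *cut* $\Gamma_j$ is the trajectory of $e^{i\theta}P\partial_x$ from $b_j$, followed backward for even $j$ and forward for odd $j$. It is parallel to a separatrix, at flat distance less than $1$.

Since the strips are wide, the cuts and roots divide $D$ into $k$ *sectors*, one for each zone. In the coordinate $z$, a sector is the region between two admissible graphs over $\mathbb R$. Each graph consists of an even cut, an arc $A_j$ and an odd cut. Convex combinations of the two graphs give, through each point of the closed sector, an admissible curve from the source to the sink.

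The $+$ side of $\Gamma_j$ is the side of $A_j$, and the $-$ side is that of $A_{j-1}$. Let $E_j$ be the branch of $E$ which, in the original coordinate, is asymptotic to $x^a$ as $x\to\infty$ with $\arg x=\pi j/k$. We continue it along this ray to $b_j$, and then along $\Gamma_j$ and $A_j$.

We often use the following principle.

**(L)** If $\mathrm{id}+u$ is a symmetry of $\mathcal X_0$ along a curve, then $Lu=0$, so $u_n$ is a constant multiple of $E^{-n}$. If the curve is admissible, runs from a source to a sink, and $u$ is bounded, then only weight $0$ survives, by (5). The map is then a *constant symmetry* $(y,\tau)\mapsto(cy,\tau+c')$.

### Sectorial normalization

**Lemma 4.** *Let $f$ be $\delta$-small and $\varepsilon\in W_i$. There is a gauge map $\Phi=\mathrm{id}+O(\delta)$ sending $\mathcal X_0$ to $\mathcal X_f$, with the following properties.*

1. *It is holomorphic over each sector and continuous up to the boundary of that sector.*
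2. *As $x\to x_l$, it tends to a map $(m_ly,\tau+m_l^*)$ independent of the sector.*
3. *$\prod_lm_l=1$.*

*It is unique up to a translation of $\tau$.*

*Proof.* On a sector $\Omega$, solve $Lu=P^2g$ by
$$u_n=E^{-n}\int E^nP^2g_n\,dz.$$
We integrate along admissible curves $\gamma$, from the source if $n\ge0$ and from the sink if $n=-1$. For fixed $\varepsilon$, $P$ decays exponentially at both ends of $\Omega$. So the integrals converge and define holomorphic functions. For $n\ne0$, (5) gives
$$\sup_\gamma|u_n|\le\frac6{\lambda|n|}\sup_\gamma|P^2g_n|,\tag{7}$$
and $u_n\to0$ at both ends. The coefficient $u_0$ has finite limits at both ends.

To bound $u_0$ uniformly, we show that $\int_\gamma|P|^2|dz|\le C$. The flat $d$-neighborhood $\Omega^+$ of $\Omega$ is covered by $\Omega$, four half-strips and two bounded pieces. On each of these, $z\mapsto x$ is injective with values in $|x|^k\le2$. Its Jacobian is $|P|^2$, so $\iint_{\Omega^+}|P|^2\le C$. The mean value inequality on discs of radius $d$ centered on $\gamma$ gives the claim.

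The contraction of Lemma 3, with $R=0$, now produces $\mathrm{id}+u$ on each sector. Its limits at the two ends are constant symmetries. The sectors are the edges of a tree. We can therefore compose on the right, sector by sector, with constant symmetries $\mathrm{id}+O(\delta)$ to obtain property 2. A common scaling then gives property 3.

By (L), two solutions differ on each sector by a constant symmetry. By property 2 and the connectedness of the tree, it is the same on all sectors. Its multiplier is close to $1$ and satisfies $c^{k+1}=1$, so $c=1$. ∎

On $\Gamma_j$ define the jump $J_j$ and the map $\psi_j$ by
$$J_j=\Phi_+^{-1}\circ\Phi_-=\ell_{E_j}\circ\psi_j\circ\ell_{E_j}^{-1}.\tag{8}$$
By (L), $\psi_j$ does not depend on $x$. Along the cut, $J_j$ tends to the identity, while $E_j\to0$ for even $j$ and $E_j\to\infty$ for odd $j$. Hence $\psi_j$ has the form (2). We call $\psi^i(f)=(\psi_j)_j$ the **modulus** on $W_i$.

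For a holomorphic family, the modulus is a datum. The bounds follow from (8) at $x=b_j$. For holomorphy, note that the iteration in Lemma 4 can be run on a single boundary curve of the sector. That curve consists of a fixed arc and two trajectories whose time parametrizations are holomorphic in $\varepsilon$. So the iterates, their limit, and its values at the two ends are holomorphic in $\varepsilon$.

**Lemma 5.** *Let $f,f'$ be $\delta$-small holomorphic families. If a germ of gauge map $\Psi$ sends $\mathcal X_f$ to $\mathcal X_{f'}$, then there is $c\in\mathbb C\{\varepsilon\}^\times$ with $\psi^i(f')=c\cdot\psi^i(f)$ for all $i$.*

*Proof.* The central trajectory $\gamma$ of each zone shrinks to $0$ as $\varepsilon\to0$, because its flat distance from $\infty$ tends to infinity. By (7), $\Phi^1(x,0)\to0$ uniformly on $\gamma$. Hence $\Phi'^{-1}\circ\Psi\circ\Phi$ is defined and bounded over $\gamma$ for small $y$. By (L) it is a constant symmetry.

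Taking limits at the roots shows that this symmetry is the same for all zones. Its multiplier is $c=\partial_y\Psi^1(x_l,0)\,m_l/m_l'$ for every $l$. Thus
$$c^{k+1}=\prod_l\partial_y\Psi^1(x_l,0),$$
and $c/\partial_y\Psi^1(0)$ is close to $1$. The product is symmetric in the roots, so $c$ is a holomorphic unit independent of $i$.

The identity $\Psi\circ\Phi=\Phi'\circ\ell_c$ holds up to a common translation of $\tau$. It continues analytically to the ends of the sectors, including the tails of the cuts. Now (8) gives the result. ∎

The modulus does not depend on $r$. Indeed, the same argument with $\Psi=\mathrm{id}$ shows that the normalizations for two values of $r$ agree along the central trajectories. The two cuts of index $j$ are parallel, and near the root $\Phi_-$ continues across the band between them as $\Phi_+\circ J_j$.

By (L), $\Phi$ also agrees with the sectorial normalizations of [RT08] up to constant symmetries. So (8) is their modulus, up to orientation conventions and the scales of the leaf coordinates. Properties 2 and 3 fix these scales.

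## 5. Uniqueness: proofs of Theorems A(2) and C

Let $c\cdot R$ be the pair with coefficients $c^{-n}R_n$, so that $\ell_c$ sends $\mathcal X_R$ to $\mathcal X_{c\cdot R}$.

**Lemma 6.** *Fix one $\varepsilon\in W_i$. Let $R,R'$ be $\delta$-small and of the form (4). If $\psi^i(R')=c\cdot\psi^i(R)$ for some $c\in\mathbb C^*$, then $R'=c\cdot R$.*

*Proof.* Exchanging $R$ and $R'$ if necessary, assume $|c|\le1$. By (8), the map $\Psi=\Phi'\circ\ell_c\circ\Phi^{-1}$ has no jumps. By the theorems of Morera and Riemann it is holomorphic over $D$, and it is continuous over $\overline D$. It sends $\mathcal X_R$ to $\mathcal X_{R'}$, and
$$w:=\Psi^1(x,0)=O(\delta),\qquad\partial_y\Psi^1=c\,(1+O(\delta)),\qquad\Psi^2=O(\delta).$$

Since $c$ may be very small, we need a better bound on $w$. The conjugacy equation at $y=0$ reads
$$P\frac{dw}{dx}-qw=P^2\Big[R'^1_{-1}+\big(R'^1(x,w)-R'^1(x,0)\big)-R^1_{-1}\,\partial_y\Psi^1(x,0)\Big].$$
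Here $R'^1_{-1}$ is $e_{-1}$ times a polynomial of degree $<k$. Lemma 2 with $n=-1$ therefore gives
$$\|w\|+\|R'^1_{-1}\|\le C\delta\,(\|w\|+|c|).$$
Both terms on the left are thus $O(\delta|c|)$.

Put $c_1=\partial_y\Psi^1(0,0)=c(1+O(\delta))$. Then $R''=c_1^{-1}\cdot R'$ is $O(\delta)$-small. The map $\ell_{c_1}^{-1}\circ\Psi=\mathrm{id}+u$ sends $\mathcal X_R$ to $\mathcal X_{R''}$, with $u=O(\delta)$. After a translation of $\tau$ we have $u_0(0)=0$.

Both $(u,R)$ and $(0,R'')$ now solve the problem of Lemma 3 for $f=R''$. Hence $u=0$ and $R'=c_1\cdot R$. At the roots, $c_1=c\,m_l'/m_l$. So $c_1^{k+1}=c^{k+1}$, and therefore $c_1=c$. ∎

**Proof of Theorem A(2).** The stated maps are conjugacies. For the converse, note that rotations preserve the class of $r$-normal forms. By (F2) we may assume that a germ of gauge map sends $\mathcal X_R$ to $\mathcal X_{R'}$. After rescaling, $R$ and $R'$ are $O(r^{k+1})$-small with $\rho=1$. Lemmas 5 and 6 give $R'=c\cdot R$ on $\Sigma$ near $0$, with $c\in\mathbb C\{\varepsilon\}^\times$. The equality extends by continuity. ∎

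**Proof of Theorem C.** Bring both families to $r$-normal forms $Z_R,Z_{R'}$ by gauge maps, with the same $r$. By Lemma 5 this multiplies $c$ by a unit. By Lemma 6, $R'=c\cdot R$ on $S$ near $0$. In case (a), this identity between holomorphic germs holds for all $\varepsilon$ near $0$.

In case (b), some scalar coefficient $\beta$ of some $p_n$ has $\beta(0)\neq0$. The corresponding coefficient $\beta'$ of $R'$ equals $c^{-n}\beta$ on $S$, so $\beta'(0)\ne0$. At each point of $S$, the value of $c$ is that of one of the $|n|$ holomorphic solutions of $c^n=\beta/\beta'$. This splits $S$ into finitely many subsets. One of them lies in no hypersurface, and case (a) applies to it. ∎

## 6. Realization over one set $W_i$

**Proposition 7.** *Let $\psi$ be a datum on $W_i$. There is $\kappa>0$ such that, for all large $\lambda$, the datum $\psi$ is the modulus of an $e^{-\kappa\lambda}$-small family $R$ of the form (4), with $\rho=2$, holomorphic for $\varepsilon\in W_i$ near $0$.*

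*Proof.* **Step 1: the jumps are small.** Prolong each cut beyond $b_j$ into the hole, by flat length $d$. Let $S_j$ be a half-strip along the $+$ side of the prolonged cut. Choose its width fixed, and so small that its short side lies in the interior of the hole. The $S_j$ are embedded and disjoint. In the coordinate $z$ centered at $b_j$, the set $S_j$ does not depend on $\varepsilon$.

Define $J_j$ by the last expression in (8). We have
$$\log|E_j(b_j)|=(-1)^{j+1}\lambda\,(1/k+o(1))+O(\log\lambda).$$
Since $d\log E_j/dz=\lambda+O(1)$, there is $\kappa_1>0$ such that, on a fixed flat neighborhood of $S_j$ and for $|y|<5$,
$$|J_j-\mathrm{id}|\le Ce^{-\kappa_1\lambda(1+|z|)}.$$
On the other hand $d\log P/dz=P'$ is bounded, so $|P|\ge e^{-C(1+|z|)}$. For large $\lambda$ we obtain
$$|J_j-\mathrm{id}|\le\delta|P|^3,\qquad\delta=e^{-\kappa_1\lambda/2}.\tag{9}$$

**Step 2: a map with these jumps.** On $S_j$ choose a smooth function $\beta$ of the flat distance to the prolonged cut, equal to $1$ near that cut and to $0$ near the opposite side. Put $\sigma=\mathrm{id}+\beta\,(J_j-\mathrm{id})$ on $S_j$, and $\sigma=\mathrm{id}$ elsewhere. Define
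$$\mu=-(D_{(y,\tau)}\sigma)^{-1}\,\partial_{\bar x}\sigma$$
inside the $S_j$, and $\mu=0$ outside. Then $\mu$ is holomorphic in $y$. Since $|\partial_{\bar x}\beta|\le C/|P|$, estimate (9) gives $|\mu|\le C\delta|P|^2$.

The equation
$$v(x,y)=\frac{P(x)^2}{2\pi i}\iint\frac{\mu\big(\xi,\,y+v^1(\xi,y)\big)}{P(\xi)^2}\,\frac{d\xi\wedge d\bar\xi}{\xi-x}\tag{10}$$
is therefore a contraction for the sup norm on $|x|\le3$, $|y|<4$. Its solution is continuous, holomorphic in $y$, and $O(\delta|P|^2)$. Away from the roots and the short sides it is $C^1$, by the usual regularity of the Cauchy transform. There it satisfies $\partial_{\bar x}v=\mu(x,y+v^1)$.

By the chain rule, $\Theta=\sigma\circ(\mathrm{id}+v)$ is holomorphic off the roots, the prolonged cuts and the short sides. Moreover,
$$\Theta=\mathrm{id}+O(\delta|P|^2),\qquad\Theta_+=J_j\circ\Theta_-.$$

**Step 3: the vector field.** Each $J_j$ is a symmetry of $\mathcal X_0$, so $\Theta^*\mathcal X_0$ has no jumps. Around any point of $\overline D$ other than a root, each branch of $\Theta$ continues to a flat disc of fixed radius, by the jump relation. On that disc $|P|$ varies by a bounded factor. Cauchy's estimate gives $P\partial_x\Theta^1,\,P\partial_x\Theta^2=O(\delta|P|^2)$. Hence
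$$\Theta^*\mathcal X_0=\mathcal X_f,\qquad f=O(\lambda\delta)\ \text{ over }\overline D.$$
Being bounded, $f$ extends holomorphically to the roots. The map $\Theta^{-1}$ has the properties of Lemma 4, with all $m_l=1$. Therefore $\psi^i(f)=\psi$.

**Step 4: holomorphy in $\varepsilon$.** Write (10) in the coordinates $z$ of the half-strips. The domains of integration are then fixed, and the point $\xi(z,\varepsilon)$ is holomorphic in $\varepsilon$. So is
$$\mu\,d\xi\wedge d\bar\xi=-(D_{(y,\tau)}\sigma)^{-1}\partial_{\bar z}\sigma\;P(\xi)\,dz\wedge d\bar z.$$
The integrals of the absolute values in (10) are uniformly bounded. By Fubini's theorem and Cauchy's formula, every iterate of (10), evaluated at a point $x=\xi(z_0,\varepsilon)$, is holomorphic in $\varepsilon$. The same then holds at fixed points $x$ outside the half-strips.

Thus $f$ is holomorphic in $\varepsilon$ for $x$ in some open subset of $D$. Since $f$ is uniformly bounded, Taylor expansion along chains of discs extends this to all $x$.

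**Step 5: the normal form.** Lemma 3 gives a map $\mathrm{id}+u$ from $\mathcal X_{\tilde R}$ to $\mathcal X_f$. By (3) it is a constant symmetry over each root. Let $c$ be the $(k+1)$-th root close to $1$ of $\prod_l(1+u_0^1(x_l))$. It is holomorphic on $W_i$. Put $R=c\cdot\tilde R$.

The map $\ell_c\circ(\mathrm{id}+u)^{-1}\circ\Theta^{-1}$ is the normalization of $\mathcal X_R$ given by Lemma 4, and its jumps are the $J_j$. So $\psi^i(R)=\psi$. ∎

## 7. The compatibility equations and the proof of Theorem B

Let $\varepsilon\in W_i\cap W_{i'}$, and let $\psi$ be a datum on $W_i$. The cuts $\Gamma_l$ below are those of angle $\theta_i$.

Let $\gamma_j(t)$, $t\in\mathbb R$, be the trajectory of $e^{i\theta_{i'}}P\partial_x$ with $\gamma_j(0)=e^{i\pi(j+1/2)/k}$. This point is the midpoint of $A_j$, and a top or bottom vertex of the hole. So $\gamma_j$ stays in $\overline D$, in the closed $\theta_{i'}$-sector adjacent to $A_j$. It runs from a root $\alpha_j$ to a root $\omega_j$, and it crosses the cuts transversally at a discrete set of times.

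Let $E(t)$ be the continuation of $E_j$ along $\gamma_j$. To a crossing of $\Gamma_l$ at time $t$, attach the map
$$\ell_N^{-1}\circ\psi_l^{\pm1}\circ\ell_N,\qquad N=E(t)/E_l(\gamma_j(t)).$$
The exponent is $+1$ for a passage from the $-$ side to the $+$ side, and inverses are the branches near $0$. The constant $N$ is a ratio of two branches of $E$, so it depends only on the model.

For $t$ of either sign, compose the maps met in travelling from $\gamma_j(0)$ to $\gamma_j(t)$. Write the result as
$$T_t(h,\tau)=(F_t(h),\ \tau+G_t(h)),$$
suppressing the index $j$. Define successively points $h_j$, a function $\nu$ on the roots, and maps $\chi_j$:
$$h_j=\lim_{t\to+\infty}F_t^{-1}(0),\tag{11}$$
$$\frac{\nu(\omega_j)}{\nu(\alpha_j)}=\lim_{t\to+\infty}\frac{F_{-t}'(h_j)}{F_t'(h_j)},\qquad\prod_l\nu(x_l)=1,\qquad\nu\text{ close to }1,\tag{12}$$
$$\chi_j(h,\tau)=\lim_{t\to-\infty}\Big(\nu(\alpha_j)\big(F_t(h)-F_t(h_j)\big),\ \tau+G_t(h)\Big).\tag{13}$$
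The last limit is taken near $h=0$ and then continued analytically. Put $\chi_{-1}=e^{2\pi ia}\cdot\chi_{2k-1}$.

**Definition.** A collection $(\psi^i)$ is *compatible* if the following holds for every sufficiently small $r$, all $i,i'$, and all $\varepsilon\in W_i\cap W_{i'}$ close enough to $0$. With the $\chi_j$ built from $\psi^i$,
$$\psi^{i'}_j\circ\chi_{j-1}=\chi_j\circ\psi^i_j\qquad(0\le j<2k)\tag{W}$$
near $h=0$, up to translations of $\tau$.

**Proposition 8.** *Let $f$ be $\delta$-small, $\varepsilon\in W_i\cap W_{i'}$ and $\psi^i=\psi^i(f)$. Then (11)–(13) are well defined, and (W) holds if and only if $\psi^{i'}=\psi^{i'}(f)$.*

By Proposition 7, it follows that (11)–(13) are well defined for every datum once $r$ is small.

*Proof.* Let $\Phi,\Phi'$ be the normalizations of $\mathcal X_f$ for the two angles, with multipliers $m_l,m'_l$. Put $\nu(x_l)=m_l/m_l'$. Let $B_t$ be the map $\Phi^{-1}\circ\Phi'$ over the point $\gamma_j(t)$. It equals $\mathrm{id}+O(\delta)$ for $|y|<\rho$.

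By Lemma 4, $B_t$ converges uniformly to a constant symmetry at each end of $\gamma_j$. The multiplier is $1/\nu(\alpha_j)$ as $t\to-\infty$ and $1/\nu(\omega_j)$ as $t\to+\infty$.

Between crossings, $B_t$ is a symmetry of the model, so $\ell_{E(t)}^{-1}\circ B_t\circ\ell_{E(t)}$ does not depend on $t$. At a crossing, (8) gives $\Phi_+^{-1}=J_l\circ\Phi_-^{-1}$, so this map is composed on the left with the map attached to the crossing. Hence
$$T_t=\ell_{E(t)}^{-1}\circ B_t\circ\ell_{E(t)}\circ\chi,\qquad\chi:=\ell_{E(0)}^{-1}\circ B_0^{-1}\circ\ell_{E(0)}.$$
In components,
$$F_t(h)=\frac{B^1_t\big(E(t)\chi^1(h)\big)}{E(t)},\qquad G_t(h)=\chi^2(h)+B_t^2\big(E(t)\chi^1(h)\big).$$

Let $h_*$ be the zero of $\chi^1$. All the compositions are defined as long as $|E(t')\chi^1(h)|<\rho$ for every $t'$ between $0$ and $t$. By (5), $|E(t)|$ increases from $0$ to $\infty$. For $t\le0$ the formulas therefore hold on a fixed disc containing $0$ and $h_*$. For $t\ge0$ they hold on a neighborhood of $h_*$ containing $F_t^{-1}(0)$. They give the following limits.

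- As $t\to+\infty$, we have $F_t^{-1}(0)\to h_*$ and $F_t'(h_*)\to(\chi^1)'(h_*)/\nu(\omega_j)$.
- As $t\to-\infty$, we have $F_t(h)-F_t(h_*)\to\chi^1(h)/\nu(\alpha_j)$ and $G_t\to\chi^2+\text{const}$, locally uniformly.

Thus $h_j=h_*$, and $\nu$ satisfies (12). The pairs $(\alpha_j,\omega_j)$ are the edges of the tree for $\theta_{i'}$, so (12) has no other solution. Finally, $\chi_j=\chi$ up to a translation of $\tau$.

So $\chi_j$ is the expression of $\Phi'^{-1}\circ\Phi$ along $A_j$ in the coordinate $h=y/E_j$. In particular it extends to $|h|<\rho/|E_j(x)|$ for every $x\in A_j$. At the even endpoint of $A_j$ this disc is exponentially large in $\lambda$. The definition of $\chi_{-1}$ accounts for the relation $E_{2k-1}=e^{2\pi ia}E_0$ at $b_0$.

At $x=b_j$ we have the identity
$$(\Phi_+'^{-1}\circ\Phi'_-)\circ(\Phi_-'^{-1}\circ\Phi_-)=(\Phi_+'^{-1}\circ\Phi_+)\circ(\Phi_+^{-1}\circ\Phi_-).$$
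This is (W) with $\psi^{i'}=\psi^{i'}(f)$.

Conversely, (W) determines $\psi_j^{i'}$ near $\chi^1_{j-1}(0)$, up to a translation of $\tau$. For even $j$ this determines it everywhere. For odd $j$ the point $\chi^1_{j-1}(0)$ is $O(\delta/|E_j(b_j)|)$, so it lies in a disc about $0$ on which both $\psi_j^{i'}$ and $\psi_j^{i'}(f)$ are holomorphic. The identity theorem applies there. The form (2) then fixes the translation. ∎

**Proof of Theorem B.** The modulus of a family $Z_f$ is compatible, by Proposition 8.

Conversely, let $(\psi^i)$ be compatible, and fix one sufficiently small $r$. Proposition 7 gives, for each $i$, a small family $R^i$ of the form (4), holomorphic on $W_i$, with modulus $\psi^i$ for the angle $\theta_i$.

Let $\varepsilon\in W_i\cap W_{i'}$. By (W) and Proposition 8, the modulus of $R^i$ for the angle $\theta_{i'}$ is $\psi^{i'}$. This is also the modulus of $R^{i'}$. Lemma 6 with $c=1$ gives $R^i=R^{i'}$.

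The $R^i$ therefore define one bounded holomorphic family $R$ on $\Sigma$ near $0$. By Riemann's extension theorem it extends across the discriminant. Then $Z_R$ is a generic unfolding, in $r$-normal form, with modulus $(\psi^i)$. ∎

The proof shows that it is enough to check (W) for a single sufficiently small $r$.

## References

- [BD] B. Branner, K. Dias, *Classification of complex polynomial vector fields in one complex variable*, J. Difference Equ. Appl. 16 (2010).
- [CR] C. Christopher, C. Rousseau, *The moduli space of germs of generic families of analytic diffeomorphisms unfolding a parabolic fixed point*, arXiv:0809.2167.
- [DES] A. Douady, F. Estrada, P. Sentenac, *Champs de vecteurs polynomiaux sur $\mathbb C$*, preprint, 2005.
- [E] J. Écalle, *Twisted resurgence monomials and canonical-spherical synthesis of local objects*, Contemp. Math. 373 (2005).
- [HR] J. Hurtubise, C. Rousseau, *Moduli space for generic unfolded differential linear systems*, Adv. Math. 307 (2017).
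- [L] F. Loray, *Versal deformation of the analytic saddle-node*, Astérisque 297 (2004), 167–187.
- [MR] J. Martinet, J.-P. Ramis, *Problèmes de modules pour des équations différentielles non linéaires du premier ordre*, Publ. Math. IHÉS 55 (1982), 63–164.
- [R] J. Ribón, *Multisummability of unfoldings of tangent to the identity diffeomorphisms*, arXiv:1009.3518.
- [RT08] C. Rousseau, L. Teyssier, *Analytical moduli for unfoldings of saddle-node vector fields*, Mosc. Math. J. 8 (2008). Numbering follows arXiv:math/0702214.
- [RT21] C. Rousseau, L. Teyssier, *Analytic normal forms and inverse problems for unfoldings of 2-dimensional saddle-nodes with analytic center manifold*, Ann. Sci. Éc. Norm. Supér. 54 (2021); arXiv:1810.04890.
- [ST] R. Schäfke, L. Teyssier, *Analytic normal forms for convergent saddle-node vector fields*, arXiv:1307.2840.
- [T] L. Teyssier, *Analytic normal forms for planar resonant saddle vector fields*, arXiv:2212.04300.
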